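\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lb}{\bar L}

\begin{document}

\title{Dirac Spectra at Nonzero Chemical Potential\\ Beyond Mean Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the density of the complex eigenvalues of the QCD Dirac operator at nonzero chemical potential to one-loop order in chiral perturbation theory. The result holds in infinite volume for all three Dyson indices, with the sea quarks in either the normal or the Bose condensed phase. It is given by logarithms and a single one-dimensional integral. The strip of eigenvalues is no longer homogeneous, its boundary is curved, and the Smilga-Stern slope splits into a change of the density and a change of the width. For three or more colors and a normal sea we also show, to all orders in the chiral expansion, that the density at the edge is fixed by the pion mass and two pion scattering lengths.
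\end{abstract}

\section{Introduction}

A quark chemical potential $\mu$ spreads the eigenvalues $z=x+iy$ of the Dirac operator over a strip in the complex plane \cite{Barbour}. The generating function for their density contains conjugate quarks \cite{Stephanov}, and the strip is the region where Goldstone bosons made of a quark and a conjugate antiquark condense. Toublan and Verbaarschot \cite{TV00,TV02} analyzed the corresponding chiral Lagrangian in the mean field approximation. They found a constant density $\rho_0$ for $|x|<x_0$ and no eigenvalues elsewhere. In our normalization,
\begin{equation}
x_0=\frac{2\mu^2F^2}{\Sigma},\qquad \rho_0=\frac{\Sigma^2}{4\pi\mu^2F^2},
\label{mf}
\end{equation}
where $\Sigma$ is the chiral condensate and $F$ the pion decay constant.

Later work has mainly concerned the microscopic domain, where the zero momentum modes dominate and the spectrum is known exactly \cite{micro2,micro14}. The mean field analysis was extended to dynamical quarks by Osborn, Splittorff and Verbaarschot \cite{OSV}, who pointed to loop effects as the next step. One-loop results are available for the Dirac spectrum at $\mu=0$ \cite{SS,OTV,TV99}, for the thermodynamics of the condensed phase \cite{STV,AAK}, and for the singular values of the Dirac operator \cite{KWY1}. At asymptotically large $\mu$ the eigenvalue density at the origin is determined by the BCS gap \cite{KWY2}, and this has motivated lattice measurements of the complex spectrum \cite{Brandt}. To our knowledge, however, (\ref{mf}) is still the best result for the infinite volume eigenvalue density in the chiral domain.

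In this article we obtain the complete first correction to (\ref{mf}) in the parameter
\begin{equation}
\ve=\left(\frac{2\mu}{4\pi F}\right)^2 .
\end{equation}
The density is given in (\ref{rho}) and the boundary of the spectrum in (\ref{edge}). These formulas cover QCD at nonzero isospin chemical potential, QCD with two colors, adjoint QCD, and ordinary QCD with a quark chemical potential below half the pion mass. We then derive a relation, (\ref{exact}), between the density at the edge and pion scattering lengths which holds to all orders in $\ve$.

Our framework is partially quenched chiral perturbation theory at zero temperature. We make its usual assumptions: the replicated theory is described by a chiral Lagrangian, its perturbative series may be continued to zero replicas \cite{DS}, and the eigenvalue density is obtained by removing a regulating source after the thermodynamic limit.

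In section 2 we set up the generating function and find the absolute minimum of its action. The one-loop free energy is calculated in section 3, and the spectrum is analyzed in section 4. Section 5 deals with the edge of the spectrum, and section 6 contains our conclusions.

\section{Dirac Spectra and the Chiral Lagrangian}

\subsection{Generating Function}

Let $z_i$ be the eigenvalues of $D(\mu)=\gamma_\nu(\partial_\nu+iA_\nu)+\mu\gamma_0$. Their density per unit volume is \cite{Stephanov,FZ}
\begin{equation}
\rho(z)=\frac1V\Big\langle\sum_i\delta^2(z-z_i)\Big\rangle=\frac1{4\pi}(\partial_x^2+\partial_y^2)f(z),
\label{rhodef}
\end{equation}
with
\begin{equation}
f(z)=\lim_{j\to0}\lim_{V\to\infty}\lim_{n\to0}\frac1{nV}\ln\Big\langle{\det}^n\big[(D(\mu)+z)^\dagger(D(\mu)+z)+j^2\big]\Big\rangle .
\end{equation}
Because $(D(\mu)+z)^\dagger=\gamma_5(D(-\mu)+z^*)\gamma_5$, this is the pressure per replica of a theory with $n$ valence quarks of mass $z$ and $n$ conjugate quarks of mass $z^*$. The regulator $j$ is a source for the condensate that pairs them. Since $f$ is even in $x$, we take $x\ge0$.

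The average includes $N_f\ge2$ Dirac flavors of mass $m\ge0$. The Dyson index is $\beta=1$ for two fundamental colors, $\beta=2$ for three or more fundamental colors and $\beta=4$ for adjoint quarks. For now $N_f$ is even, and for $\beta=2$ half of the sea flavors have chemical potential $-\mu$. To treat the three cases together we define
\begin{equation}
(\eta,\kappa)=(-1,2),\ (0,1),\ (1,2)\qquad\text{for}\quad\beta=1,\ 2,\ 4 .
\end{equation}

\subsection{Low Energy Limit}

Put $N=N_f+2n$. For $\beta=2$ the Goldstone field is $U\in SU(N)$. For $\beta=1$ and $4$ each quark $q$ is combined with its charge conjugate $\tilde q$, and $U=e^{i\phi}$ is a $2N\times2N$ matrix with traceless Hermitian generators \cite{KSTVZ,BL09}
\begin{equation}
\phi=\begin{pmatrix}\varphi&\Delta\\ \Delta^\dagger&\varphi^T\end{pmatrix},\qquad \Delta^T=\eta\Delta .
\label{gen}
\end{equation}
With $\tr=\kappa^{-1}\Tr$ the leading order Lagrangian is the same in all cases \cite{TV02,KSTVZ,SonS},
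\begin{equation}
{\cal L}_2=\frac{F^2}4\tr\big[\nabla_\nu U\nabla_\nu U^\dagger-\chi(U+U^\dagger)\big],\qquad
\nabla_\nu=\partial_\nu+\delta_{\nu0}[\hat\mu,\,\cdot\,].
\label{L2}
\end{equation}
Here $\hat\mu$ is the diagonal matrix of chemical potentials and $\chi$ is $2\Sigma/F^2$ times the diagonal mass matrix. We use units in which $2\mu=1$ and introduce
\begin{equation}
Z=X+iY=z/x_0,\qquad w=m/x_0 .
\end{equation}

The flavors can be grouped into doublets with $\hat\mu=\tau_3/2$. For $\beta=2$ a valence quark and a conjugate quark form a doublet, which we call $A$. For $\beta=1$ and $4$ the fermion determinant is even in $\mu$, so that the valence quarks $q_1$ and $q_2$, with masses $z$ and $z^*$, can both be given chemical potential $+\mu$. They form the two doublets $A=(q_1,\tilde q_2)$ and $B=(q_2,\eta\tilde q_1)$. The sea flavors are paired in the same way into $\kappa N_f/2$ doublets. Then
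\begin{equation}
\chi_A=X+iY\tau_3,\qquad \chi_B=X-iY\tau_3,\qquad \chi_{\rm sea}=w .
\end{equation}
The source adds a term proportional to $-j\im\tr\tau_1U$. We include such a term for the sea quarks as well.

\subsection{Minimum of the Action}

In \cite{TV02} it was left open whether the rotated condensate is the absolute minimum. This can be settled by completing a square, as was done for $\beta=1,4$ and equal real masses in \cite{KSTVZ}. Denote the blocks of $U$ between flavors with chemical potential $\pm\mu$ by $U_{++}$, $U_{+-}$, etc., and let $\|M\|^2=\tr MM^\dagger$. Unitarity gives
\[
\tr[\hat\mu,U][\hat\mu,U^\dagger]=\|U_{++}\|^2+\|U_{--}\|^2-N .
\]
The terms in (\ref{L2}) that are linear in $\partial_0$ or in $Y$ are purely imaginary. Therefore
\begin{equation}
\re{\cal L}_2=\frac{F^2}4\Big[\tr\partial_\nu U\partial_\nu U^\dagger+\|U_{++}-\re\chi\|^2+\|U_{--}-\re\chi\|^2\Big]+{\rm const}.
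\label{square}
\end{equation}
No element of $U$ exceeds one in modulus. The minimum is thus attained by constant fields for which $U_{++}$ and $U_{--}$ are diagonal, with entries
\begin{equation}
c=\min(X,1)\quad\text{(valence)},\qquad c'=\min(w,1)\quad\text{(sea)}.
\label{cc}
\end{equation}
The rows of $U_{+-}$ and $U_{-+}$ then have length $s=\sqrt{1-c^2}$ or $s'=\sqrt{1-c'^2}$. For $j\to0^+$ the source selects the unique configuration in which each of these rows has a single entry, $is$ or $is'$, on the diagonal. In a valence doublet we obtain $\bar U=e^{i\alpha\tau_1}$ with $\cos\alpha=c$, and likewise in the sea. The sea is in the normal phase for $w\ge1$ and is Bose condensed for $w<1$.

With the abbreviations
\begin{equation}
\sigma=Xc,\qquad\sigma'=wc',
\end{equation}
the tree level result is $f=\frac12F^2(s^2+2\sigma)$. This equals $\frac12F^2(1+X^2)$ for $X<1$ and $F^2X$ for $X>1$, which reproduces (\ref{mf}).

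\section{Beyond Mean Field}

\subsection{Fluctuations}

We write $U=\xi e^{i\phi}\xi$ with $\xi=\bar U^{1/2}$, and keep $c$ as a free parameter for the moment. In the doublet $A$,
\[
\xi^\dagger\hat\mu\xi=v-a,\qquad \xi\hat\mu\xi^\dagger=v+a,\qquad \xi\chi\xi=Xe^{i\alpha\tau_1}+iY\tau_3,
\]
where $v=c\tau_3/2$ and $a=s\tau_2/2$. The other doublets follow by an obvious substitution. The $Y$ term is unchanged under $\xi\to\xi^\dagger$ and has no part linear in $\phi$. Hence (\ref{cc}) is also a stationary point of the imaginary part of the action. From
\[
\nabla_0U=\xi\big(\partial_0e^{i\phi}+[v,e^{i\phi}]-\{a,e^{i\phi}\}\big)\xi
\]
we find the quadratic Lagrangian $\frac14F^2\tr\phi\,{\cal K}\phi$, with
\begin{equation}
{\cal K}\phi=-(\partial_0+[v,\,\cdot\,])^2\phi-\vec\nabla^2\phi+[a,[a,\phi]]+\tfrac12\{\hat\sigma,\phi\},
\qquad\hat\sigma=\sigma+iY\tau_3 .
\end{equation}

The operator ${\cal K}$ acts separately on each $2\times2$ block of $\phi$ that connects two doublets, say 1 and 2. Let $\tau^L$ and $\tau^R$ denote multiplication from the left and from the right. Then $r=\tau_3^L\tau_3^R$ commutes with ${\cal K}$. It equals $+1$ on the span of $1,\tau_3$ and $-1$ on the span of $\tau_1,\tau_2$. In either subspace,
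\begin{equation}
{\cal K}=p^2+k-b^2-g\,\tau_2^L\tau_2^R+i\tau_3^L(u-2bp_0),
\label{K}
\end{equation}
where
\begin{equation}
k=\frac{\sigma_1+\sigma_2}2+\frac{s_1^2+s_2^2}4,\qquad g=\frac{s_1s_2}2,\qquad
b=\frac{c_1-rc_2}2,\qquad u=\frac{Y_1+rY_2}2 .
\label{par}
\end{equation}
The matrices $\tau_2^L\tau_2^R$ and $\tau_3^L$ anticommute and square to one, so that
\begin{equation}
\det{\cal K}=(p^2+k-b^2)^2-g^2+(u-2bp_0)^2 .
\label{det}
\end{equation}
For $c\le X$, and in particular at the minimum, we have $\sigma_i\ge c_i^2$. It follows that
\begin{equation}
k-b^2-g=\tfrac12(1+rc_1c_2-s_1s_2)+\tfrac12(\sigma_1-c_1^2+\sigma_2-c_2^2)\ge0 .
\label{stab}
\end{equation}

\subsection{The Loop Integral}

We use dimensional regularization with the subtraction of Gasser and Leutwyler \cite{GL} at the scale $2\mu$. With $\int_p\equiv32\pi^2\int d^dp/(2\pi)^d$,
\begin{equation}
\int_p\ln(p^2+K)=\ell(K)\equiv K^2(\ln K-\tfrac12),\qquad\int_p\frac1{p^2+K}=2K\ln K .
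\end{equation}
The only new integral is $J(k,g,b,u)=\int_p\ln\det{\cal K}$. To evaluate it we write $\det{\cal K}=d_+d_--g^2$ with $d_\pm=p^2+k-b^2\pm i(u-2bp_0)$. Because of (\ref{stab}) the logarithm can be expanded in powers of $g^2/d_+d_-$. In each term we use
\[
\frac1{(d_+d_-)^l}=\frac{(2l-1)!}{2^{2l-1}[(l-1)!]^2}\int_{-1}^1\frac{(1-t^2)^{l-1}\,dt}{[p^2+k-b^2+it(u-2bp_0)]^{2l}} .
\]
Next we shift $p_0\to p_0+ibt$. The real part of the bracket stays at or above $k-b^2$ during the shift, so that no singularity is crossed. The bracket becomes $p^2+Q$, with
\begin{equation}
Q(t)=k-b^2(1-t^2)+iut .
\end{equation}
The same shift with $t=\pm1$ applies to $\ln d_\pm$. The remaining integrals are $\int_p(p^2+Q)^{-2}=-2(\ln Q+1)$ and, for $l\ge2$, $\int_p(p^2+Q)^{-2l}=Q^{2-2l}/[(2l-1)(l-1)]$. Thus $J-\ell(k+iu)-\ell(k-iu)$ equals
\[
g^2\int_{-1}^1dt\left[\ln Q+1-\sum_{l\ge1}\frac1{2l(l+1)}\binom{2l}l\left(\frac{g^2(1-t^2)}{4Q^2}\right)^l\right].
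\]
Define $R=Q\sqrt{1-g^2(1-t^2)/Q^2}$. All roots and logarithms are principal values. The sum with weight $1/l$ is $2\ln[2Q/(Q+R)]$, and the sum with weight $1/(l+1)$ is $2Q/(Q+R)-1$. We conclude that
\begin{equation}
J(k,g,b,u)=2\re\ell(k+iu)+g^2\int_{-1}^1dt\left[\ln\frac{Q+R}2+\frac12+\frac Q{Q+R}\right].
\label{J}
\end{equation}

\subsection{Counting of Modes}

We need the part of $\frac12\Tr\ln{\cal K}$ that is linear in $n$. We first integrate over $\phi$ without the condition $\tr\phi=0$. The block $\phi_{AA}$ is an arbitrary Hermitian $2n\times2n$ matrix. It contributes at order $n^2$ and drops out. For $\beta=1,4$ the block $\phi_{BB}$ is determined by $\phi_{AA}$, and the blocks between $B$ and the sea are determined by those between $A$ and the sea. Three contributions remain.

The first is due to the $n\kappa N_f/2$ complex $2\times2$ blocks between $A$ and the sea. They give $n\kappa N_fS/32\pi^2$, where
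\begin{equation}
S=\frac12\sum_{r=\pm1}J\Big(k,\ \frac{ss'}2,\ \frac{c-rc'}2,\ \frac Y2\Big),\qquad
k=\frac{\sigma+\sigma'}2+\frac{s^2+s'^2}4 .
\label{S}
\end{equation}

The second comes from imposing $\tr\phi=0$. Inserting the corresponding $\delta$-function adds one half of the logarithm of the unconstrained propagator of $\tr\phi$ for each momentum. This propagator is proportional to $N_f/(p^2+\sigma')+2nG$, where $G$ is the element of ${\cal K}^{-1}$ for the unit matrix in the block $AA$. According to (\ref{K}) the unit matrix mixes with $\tau_3$ through $Y$, so that
\begin{equation}
G=\frac{p^2+\sigma+s^2}{(p^2+\sigma)(p^2+\sigma+s^2)+Y^2} .
\label{G}
\end{equation}
The term linear in $n$ is $nP/(32\pi^2N_f)$ with $P=\int_p(p^2+\sigma')G$. Partial fractions give
\begin{equation}
P=-2\,\frac{h(\lambda_+)-h(\lambda_-)}{\lambda_+-\lambda_-},\qquad
\begin{aligned}
h(\lambda)&=\lambda(\lambda-\sigma')(\lambda-\sigma-s^2)\ln\lambda,\\
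\lambda_\pm&=\sigma+\tfrac12s^2\pm\sqrt{\tfrac14s^4-Y^2}.
\end{aligned}
\label{P}
\end{equation}

The third contribution exists only for $\beta=1$ and $4$. From (\ref{gen}),
\begin{equation}
\phi_{AB}=\begin{pmatrix}\varphi_{12}&\eta\Delta_{11}\\ \Delta_{22}^\dagger&\eta\varphi_{12}^T\end{pmatrix}
=\psi_0+\sum_{i=1}^3\psi_i\tau_i .
\end{equation}
The complex $n\times n$ matrices $\psi_0$, $\psi_1$ and $\psi_2$ satisfy $\psi^T=\eta\psi$ and have $n(n+\eta)/2$ components each. The matrix $\psi_3$ has the opposite symmetry and $n(n-\eta)/2$ components. For $r=1$ we have $b=u=0$, and ${\cal K}$ equals $p^2+\sigma$ on $\psi_0$ and $p^2+\sigma+s^2$ on $\psi_3$. For $r=-1$ we have $b=c$ and $u=Y$. The term linear in $n$ is therefore $n\eta C/64\pi^2$, where
\begin{equation}
C=\ell(\sigma)-\ell(\sigma+s^2)+J\big(\sigma+\tfrac12s^2,\ \tfrac12s^2,\ c,\ Y\big).
\label{C}
\end{equation}

\subsection{Renormalization}

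For a constant background the Lagrangian of order $p^4$ \cite{GL,BL09} reduces to
\begin{align}
-{\cal L}_4={}&(L_0+L_3)\tr(2a)^4+(L_1+L_2)[\tr(2a)^2]^2+L_4\tr(2a)^2\tr\chi_+
+L_5\tr[(2a)^2\chi_+]\nonumber\\
&+L_6(\tr\chi_+)^2+\tfrac12L_8\tr(\chi_+^2+\chi_-^2)+H_2\tr\chi^2 ,
\end{align}
with $\chi_+=2\hat\sigma$ and $\chi_-=-2iXs\tau_1$. The couplings are those of the partially quenched theory with $N_f$ sea flavors. We define $\Lb_i=128\pi^2L_i^r(2\mu)$, and $\bar H_2$ in the same way. The part linear in $n$ is then $nT/32\pi^2$, where
\begin{align}
T={}&\tfrac12(\Lb_0+\Lb_3)s^4+N_f(\Lb_1+\Lb_2)s^2s'^2+N_f\Lb_4(s^2\sigma'+\sigma s'^2)+\Lb_5s^2\sigma\nonumber\\
&+4N_f\Lb_6\sigma\sigma'+\Lb_8(2\sigma^2-X^2-Y^2)+\tfrac12\bar H_2(X^2-Y^2).
\label{T}
\end{align}
Up to a constant independent of $z$, the sum of all terms is
\begin{equation}
f=\frac{F^2}2\big[s^2+2\sigma+\ve\,\Phi\big],\qquad
\Phi=T-\kappa N_fS-\frac P{N_f}-\frac\eta2\,C .
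\label{f}
\end{equation}

As a first check we verify that $f$ does not depend on the renormalization scale $\Lambda$. The coefficients of $-\ln\Lambda^2$ in $S$, $P$ and $C$ follow from (\ref{J}) and (\ref{P}). They are
\[
S_0=2k^2+\tfrac12s^2s'^2-\tfrac12Y^2,\qquad P_0=2(\sigma\sigma'-\sigma^2+Y^2),\qquad C_0=2(\sigma^2-Y^2).
\]
The couplings run as $d\Lb_i/d\ln\Lambda^2=-4\Gamma_i$. Converted to our normalization of the trace, Table 1 of \cite{BL09} gives
\begin{gather*}
\Gamma_0+\Gamma_3=\frac{\kappa N_f}{16},\qquad\Gamma_1+\Gamma_2=\frac{3\kappa}{16},\qquad
\Gamma_4=\frac\kappa8,\qquad\Gamma_5=\frac{\kappa N_f}8,\\
\Gamma_6=\frac\kappa{16}+\frac1{8N_f^2},\qquad
\Gamma_8=\frac{\Gamma_{H_2}}2=\frac1{16}\Big(\kappa N_f+2\eta-\frac4{N_f}\Big).
\end{gather*}
Substituting $\Lb_i\to4\Gamma_i$ in (\ref{T}) we obtain $\kappa N_fS_0+P_0/N_f+\eta C_0/2$, up to terms that involve only the sea. The scale dependence thus cancels for all three values of $\beta$.

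\section{The Dirac Spectrum to One-Loop Order}

\subsection{Spectral Density}

A shift of order $\ve$ in the saddle point changes $f$ only at order $\ve^2$, so that we may insert (\ref{cc}) in (\ref{f}). Outside the strip $s=0$, $\sigma=X$ and $\lambda_\pm=X\pm iY$. Each of $T$, $S$, $P$ and $C$ is then the real part of an analytic function of $Z$, and the density vanishes. Inside the strip $c=X$, $\sigma=X^2$ and $s^2=1-X^2$. With $\nabla^2=\partial_X^2+\partial_Y^2$ we arrive at our main result,
\begin{equation}
\boxed{\ \frac{\rho(z)}{\rho_0}=1+\ve\left[{\cal A}(X)-\frac12\nabla^2\Big(\kappa N_fS+\frac P{N_f}+\frac\eta2\,C\Big)\right]\ }
\label{rho}
\end{equation}
where $S$, $P$ and $C$ are given by (\ref{S}), (\ref{P}) and (\ref{C}), and
\begin{align}
{\cal A}(X)=\tfrac12\nabla^2T={}&(\Lb_0+\Lb_3)(3X^2-1)+(2\Lb_8-\Lb_5)(6X^2-1)\nonumber\\
&+N_f(4\Lb_6-\Lb_4)\sigma'+N_f(\Lb_4-\Lb_1-\Lb_2)s'^2 .
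\end{align}
The contact term $H_2$ has dropped out. At fixed $Z\neq0$ and $w$ the neglected terms are of order $\ve^2$, up to logarithms.

In the normal phase of the sea, $w\ge1$, we have $s'=0$ and $\sigma'=w$. The integral in (\ref{J}) is then absent from $S$, and
\begin{equation}
\nabla^2S=2\re\big[(K-\tfrac12s^2)\ln K\big]-s^2,\qquad K=\tfrac14(1+X^2)+\tfrac12(w+iY).
\label{Snormal}
\end{equation}
For $\beta=2$ the density is an elementary function in this phase. Moreover, $J$ does not depend on $b$ when $g=0$, so that the sign of the chemical potential of a sea flavor is irrelevant. The argument based on (\ref{square}) also goes through with unpaired sea flavors if $w\ge1$. In the normal phase, (\ref{rho}) therefore holds for any $N_f\ge2$, and in particular for ordinary QCD at nonzero baryon chemical potential.

In the quenched theory the condition $\tr\phi=0$ is replaced by the terms $\frac12\chi_t(\tr\phi)^2+\frac14\alpha_0F^2(\partial_\nu\tr\phi)^2$ in the Lagrangian \cite{BG}, where $\chi_t$ is the topological susceptibility. The factor $(p^2+\sigma')/N_f$ that multiplies $G$ then becomes $\alpha_0p^2+2\chi_t/F^2$. Since $P$ is linear in $\sigma'$, the quenched result follows from the substitutions $1/N_f\to\alpha_0$ and $\sigma'/N_f\to2\chi_t/F^2$, with all terms proportional to $N_f$ omitted. The scale dependence of the $\chi_t$ term is absorbed in $\Sigma$.

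\subsection{Boundary of the Spectrum}

The boundary lies where the coefficient of $\alpha^2$ in (\ref{f}) changes sign, as in the calculation of the critical chemical potential in \cite{STV}. This is the condition $\partial_cf=0$ at $c=1$, or $2X-2+\ve\,\partial_c\Phi=0$. In the last term we may set $X=1$.

At this point $\partial_ck=0$ in both (\ref{S}) and (\ref{C}). Since also $\ell'(1)=0$ and $\partial_cs^4=0$, we have $\partial_cC=0$. In $S$ only the prefactor $g^2$ of the integral contributes, with $\partial_cg^2=-s'^2/2$. Finally, (\ref{G}) gives $\partial_cG=-1/[(p^2+Z)(p^2+Z^*)]$. The half width $x_e$ of the strip is therefore
\begin{align}
\frac{x_e(y)}{x_0}=1-\ve\bigg\{&\frac{\im[Z(Z-\sigma')\ln Z]}{N_fY}
+\frac{\kappa N_fs'^2}8\sum_{r=\pm1}\int_{-1}^1dt\,(1+\ln Q_r)\nonumber\\
&+2\Lb_8-\Lb_5+N_f(2\Lb_6-\Lb_4)\sigma'+N_f(\tfrac12\Lb_4-\Lb_1-\Lb_2)s'^2\bigg\},
\label{edge}
\end{align}
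where $Z=1+iY$ and $Q_r=\frac12(1+rw)+\frac14(1-rw)^2t^2+\frac i2Yt$. Between $x_0$ and $x_e$, if $x_e$ is the larger, the density is given to our accuracy by the value of (\ref{rho}) at $X=1$.

For a normal sea one expects the boundary to lie where the valence pion has mass $2\mu$ \cite{Gibbs,TV00}. For $\beta=2$ this mass is known to one-loop order from the work of Sharpe \cite{Sharpe}. For valence masses $z$ and $z^*$ it reads
\begin{equation}
m_\pi^2=X\left\{1+\ve\left[\frac{\im[Z(Z-w)\ln Z]}{N_fY}+(2\Lb_8-\Lb_5)X+N_f(2\Lb_6-\Lb_4)w\right]\right\}.
\label{mpi}
\end{equation}
The solution of $m_\pi=1$ agrees with (\ref{edge}). The terms proportional to $s'^2$ describe the effect of the condensed sea on this mass.

\subsection{Slope of the Spectrum}

Let us take $|Y|\gg1$ at fixed $w$, with $\ve|Y|\ll1$. The integral in (\ref{J}) and its derivatives grow at most logarithmically. The terms linear in $|Y|$ arise when $\partial_X^2$ acts on $k$ in $2\re\ell(k+iu)$. We have $2\re\ell'(iu)=-2\pi|u|$, while $\partial_X^2k$ equals $\frac12$ in $S$ and $1$ in $C$. In $P$ we use $\lambda_\pm\simeq\frac12(1+X^2)\pm iY$, which gives $\nabla^2P\simeq-2\im h'(iY)/Y$. Up to terms of order $\ln|Y|$,
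\[
\nabla^2S=-\frac\pi2|Y|,\qquad\nabla^2C=-2\pi|Y|,\qquad\nabla^2P=3\pi|Y| .
\]
The braces in (\ref{edge}) approach $-\pi|Y|/2N_f$. In physical units we thus obtain
\begin{equation}
\frac\rho{\rho_0}\simeq1+\frac{\Sigma|y|}{32\pi F^4}\Big(\kappa N_f+2\eta-\frac6{N_f}\Big),\qquad
\frac{x_e}{x_0}\simeq1+\frac{\Sigma|y|}{32\pi F^4}\,\frac2{N_f} .
\label{slopes}
\end{equation}
Both slopes are independent of $\mu$ and of the couplings $L_i$. Integrating across the strip results in
\begin{equation}
\int dx\,\rho\simeq\frac\Sigma\pi\left[1+\frac{\Sigma|y|}{32\pi F^4}\Big(\kappa N_f+2\eta-\frac4{N_f}\Big)\right].
\end{equation}
This is the $\mu=0$ slope of Smilga and Stern \cite{SS} for $\beta=2$, and that of \cite{TV99} for $\beta=1$ and $4$. (In the last case one has to convert to Majorana flavors and count each Kramers pair once.)

The two factors in (\ref{slopes}) cannot be separated at $\mu=0$. For example, the Smilga-Stern slope vanishes for two flavors and $\beta=1$ or $2$. We now see that this is a cancellation: away from the real axis the strip widens and the density decreases at the same relative rate.

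\subsection{Density at the Origin}

For $Z\to0$ we have $\lambda_+\to1$ and $\lambda_-\simeq|Z|^2$, so that the leading nonanalytic term in $P$ is $2\sigma'|Z|^2\ln|Z|^2$. The nonanalytic terms in $S$ and $C$ are of fourth order. For massive sea quarks the density therefore has a logarithmic peak,
\begin{equation}
\frac\rho{\rho_0}=1+\frac{8\ve\sigma'}{N_f}\ln\frac{x_0}{|z|}+O(\ve),
\end{equation}
valid as long as the correction is small. In the normal phase $\ve\sigma'=2m\Sigma/(16\pi^2F^4)$. The coefficient is then eight times that of the enhanced chiral logarithm in the spectral density at $\mu=0$ \cite{OTV}.

For $m=0$ the peak is absent and $\nabla^2P$ vanishes at the origin. The determinant (\ref{det}) is $p^2(p^2+1)+\frac14X^2+(\frac12Y-Xp_0)^2$ in $S$, and $p^2(p^2+1-X^2)+(Y-2Xp_0)^2$ in $C$. At $Z=0$ this gives
\[
\nabla^2S=\int_p\frac{1+2p_0^2}{p^2(p^2+1)}=-\frac12,\qquad
\nabla^2C=\int_p\frac{2-2p^2+8p_0^2}{p^2(p^2+1)}=-2 .
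\]
Here only the $p_0^2$ terms survive the subtraction, through the factor $1/d$ of the angular average. We find
\begin{equation}
\rho(0)=\frac{\Sigma^2}{4\pi\mu^2F^2}\left\{1+\ve\left[\frac{\kappa N_f}4+\frac\eta2
+\Lb_5-2\Lb_8-\Lb_0-\Lb_3+N_f(\Lb_4-\Lb_1-\Lb_2)\right]\right\}.
\end{equation}
This is the low density counterpart of the Banks-Casher type relation of \cite{KWY2}.

\section{Edge of the Spectrum and Pion Scattering}

\subsection{Dilute Gas of Valence Pions}

Close to the edge we can go beyond one loop. We consider $\beta=2$ and $w>1$, and return to physical units. Let $m_\pi(x,y)$ be the exact mass of the pion with valence masses $z$ and $z^*$, and put $\omega=2\mu-m_\pi$. For small $\omega$ the $n^2$ pions of this type are the only soft modes. They form a matrix $\Psi$ that transforms under $U(n)\times U(n)$. After all other modes have been integrated out, the most general Lagrangian is
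\begin{equation}
{\cal L}=\Tr\Psi^\dagger\Big(\partial_0-\frac{\vec\nabla^2}{2m_\pi}-\omega\Big)\Psi
+\frac{g_1}2\Tr(\Psi^\dagger\Psi)^2+\frac{g_2}2(\Tr\Psi^\dagger\Psi)^2+\cdots .
\end{equation}
A similar use of replicas as interacting bosons is familiar from directed polymers \cite{Kardar}.

Two pions in an $s$-wave are either symmetric in both flavor indices ($SS$) or antisymmetric in both ($AA$). The $g_1$ vertex exchanges one of the indices. Matching at threshold, with the convention $p\cot\delta\to1/a$, gives
\begin{equation}
g_2+g_1=-\frac{4\pi a_{SS}}{m_\pi},\qquad g_2-g_1=-\frac{4\pi a_{AA}}{m_\pi} .
\label{match}
\end{equation}
In dimensional regularization the loops of the nonrelativistic theory vanish at threshold, so that (\ref{match}) is exact. The scattering lengths are those of the partially quenched theory at $\mu=0$. At leading order $a_{AA}=-a_{SS}=m_\pi/(16\pi F^2)$, and hence $g_1>0$ in the chiral domain.

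For $\omega>0$ the minimum is at $\Psi^\dagger\Psi=\omega/(g_1+ng_2)$, with pressure $n\omega^2/[2(g_1+ng_2)]$. There are $n^2$ Bogoliubov modes with energies $\sqrt{e(e+2\omega_i)}$, where $e=\vec p^{\,2}/2m_\pi$. The singlet has $\omega_i=\omega$, and the other $n^2-1$ modes have $\omega_i=\omega g_1/(g_1+ng_2)$. Each mode adds the Lee-Huang-Yang term $-8m_\pi^{3/2}\omega_i^{5/2}/15\pi^2$ to the pressure \cite{LHY,Andersen}. For $n\to0$ we have $\sum_i\omega_i^{5/2}\simeq\frac52n(g_2/g_1)\,\omega^{5/2}$, so that
\begin{equation}
f=f_{\rm out}+\frac{\omega^2}{2g_1}\left[1-\frac8{3\pi^2}\,g_2m_\pi^{3/2}\omega^{1/2}+O(\omega\ln\omega)\right].
\end{equation}
Here $f_{\rm out}$ is the harmonic function that equals $f$ outside the strip. By the power counting of the dilute Bose gas \cite{Andersen}, every further loop costs a factor $\omega^{1/2}$ and every omitted operator at least a factor $\omega$. The terms shown are therefore complete to all orders in $\ve$. Applying (\ref{rhodef}) we obtain
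\begin{equation}
\boxed{\ \rho=\frac{m_\pi\big[(\partial_xm_\pi)^2+(\partial_ym_\pi)^2\big]}{8\pi^2(a_{AA}-a_{SS})}
\left[1+\frac{10}\pi(a_{AA}+a_{SS})\sqrt{m_\pi\omega}+O(\omega\ln\omega)\right]\ }
\label{exact}
\end{equation}
for $\omega\to0^+$. The derivatives are taken at fixed sea quark mass. The density jumps at the edge by an amount that depends only on quantities at $\mu=0$. The square root term first appears at order $\ve^2$, because $a_{AA}+a_{SS}$ vanishes at tree level.

\subsection{Comparison with the One-Loop Result}

When the edge reaches the sea quark mass, at $X=w=1$ and $Y=0$, the scattering lengths are those of a theory with equal quark masses. They are known to one-loop order and beyond \cite{BL11}. This provides an independent test of (\ref{rho}), including its finite terms.

At this point (\ref{Snormal}) vanishes. From (\ref{G}) we find, again with $2\mu=1$,
\[
\nabla^2P=\int_p\left[\frac6{(p^2+1)^2}-\frac2{p^2+1}\right]=-12 .
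\]
Equation (\ref{rho}) thus gives
\begin{equation}
\frac\rho{\rho_0}=1+\ve\left[\frac6{N_f}+2(\Lb_0+\Lb_3)+5(2\Lb_8-\Lb_5)+N_f(4\Lb_6-\Lb_4)\right].
\label{test}
\end{equation}
On the other hand, the scattering lengths of \cite{BL11}, in the form of Eqs.~(2.7)--(2.10) of \cite{BHR}, the decay constant of \cite{Sharpe} and the mass (\ref{mpi}) result in
\begin{align*}
a_{AA}-a_{SS}&=\frac{m_\pi}{8\pi F_\pi^2}\Big[1-2\ve\Big(\Lb_0+\Lb_3-\Lb_5+\Lb_8+\frac1{N_f}\Big)\Big],\\
F_\pi^2&=F^2\big[1+\ve(\Lb_5+N_f\Lb_4)\big],\\
\partial_Xm_\pi^2&=1+\ve\Big[\frac2{N_f}+2(2\Lb_8-\Lb_5)+N_f(2\Lb_6-\Lb_4)\Big].
\end{align*}
According to (\ref{exact}), the relative correction to $\rho_0$ is twice that of the third line, plus that of the second, minus that of the bracket in the first. The sum is exactly (\ref{test}).

\section{Conclusions}

We have obtained the density and the boundary of the complex Dirac spectrum to order $p^4$ for all three Dyson indices, on both sides of the Bose condensation transition of the sea quarks. The calculation is tractable because the loops that involve a single valence doublet drop out in the replica limit, and all other mixed modes lead to the same one-dimensional integral. The result is independent of the renormalization scale, and it reproduces the Smilga-Stern slope, the partially quenched pion mass and the one-loop pion scattering lengths in the appropriate limits. Its new features are a density that varies across and along the strip, a curved boundary, and a logarithmic peak at the origin.

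At the edge, the density is related to pion scattering to all orders in the chiral expansion. Both scattering lengths in (\ref{exact}) have been measured on the lattice for four degenerate flavors \cite{BHR}, so that the relation could be tested directly. We have not compared with lattice spectra. Nor have we considered nonzero temperature, or QCD with a baryon chemical potential beyond $\mu=m_\pi/2$, where the density has an oscillating region \cite{OSV}.

\end{document}
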